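\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Er}{Err}

\title{Sharp oracle inequalities and exact minimax constants for statistical optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An adaptive density estimator is constructed on the torus of dimension $d\ge2$. A sharp oracle inequality is proved for its squared Wasserstein risk and for the risk of the associated optimal transport map. For both losses the exact minimax constants over Sobolev classes of any smoothness $s>0$ are found, and the estimator attains them. For $d=2$ the minimax Wasserstein risk is equivalent to $\ln n/(4\pi(s+1)n)$, which closes the logarithmic gap between the known bounds in the plane.
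\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations with an unknown density $f$ on the torus $\T=\R^d/\Z^d$, $d\ge2$. We consider two problems. In the first one, $f$ is estimated by a probability measure $\wh\mu$ and the loss is
\begin{equation}\label{W}
W_2^2(\wh\mu,f),
\end{equation}
where $W_p$ is the Wasserstein distance of order $p$. In the second one, a positive $C^\infty$ reference density $g$ is given, and one estimates the optimal transport map $T_f(x)=x+\nabla u_f(x)$ from $g$ to $f$. Here $u_f$ is periodic and $|x|^2/2+u_f$ is convex. The loss is
\begin{equation}\label{T}
\int_{[0,1]^d}|\wh T-T_f|^2\,g\,dx .
\end{equation}

For densities of smoothness $s$ that are bounded away from zero and for $d\ge3$, the minimax rate in both problems is $n^{-(2s+2)/(2s+d)}$. For the Wasserstein loss this is due to Niles-Weed and Berthet \cite{NB}. For maps it was found, up to logarithms, by H\"utter and Rigollet \cite{HR}, and Manole et al.\ \cite{M1} attained it with plug-in estimators.

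In the plane the known bounds do not meet. The lower bounds of \cite{NB,HR} for the squared losses are of order $1/n$, while the best upper bounds are of order $\ln n/n$ (see \cite{D2,M1}). For the empirical measure the logarithm is really present \cite{AKT}, and for uniform observations its risk is equivalent to $\ln n/(4\pi n)$ \cite{AST}. This says nothing about estimators which exploit smoothness. To our knowledge, it has remained open whether they can remove the logarithm, and no exact minimax constant has been known for \eqref{W} or \eqref{T} in any dimension $d\ge2$. For the $L_2$ loss such constants go back to Pinsker \cite{Pi}, and they are attained adaptively in density estimation (see \cite{Ef,Ri,Da}).

We settle both questions. The logarithm cannot be removed, whatever the finite order of smoothness, even for $W_1$. In every dimension $d\ge2$ we compute the exact constants, and we show that one estimator attains them for both losses, all Sobolev classes and all reference densities $g$.

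The method is based on an idea of Galtchouk and Pergamenshchikov \cite{GP}. In heteroscedastic regression the empirical Fourier coefficients are dependent and have unknown variances. It is shown in \cite{GP} that weights can nevertheless be selected with an estimate of the integrated variance alone, provided that a small multiple of the variance term is added to the cost function as a penalty. The penalty absorbs the quadratic part of the noise, and second moments then give an oracle inequality with leading constant close to one.

Our model is heteroscedastic as well, the noise variance at $x$ being $f(x)$. The new difficulty is that the losses are not quadratic, and their quadratic approximations depend on the unknown $f$, on the position and on the direction of the frequency. We therefore apply the cost function of \cite{GP} separately in small cells of the position--frequency space. On such a cell each of our losses is almost a multiple of the $L_2$ loss, and the selection of the weight does not need the value of the multiple. The penalty also keeps the estimator uniformly close to $f$, which justifies the quadratic approximation.

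Several other ingredients have a history. Shrinkage in frequency blocks is classical \cite{Ef,CT,Ri}, and so are local lower bounds of Pinsker type \cite{Go,EP}. The linearization of $W_2$ is the basis of \cite{CLPS,AST}, and that of $T_f$ is used for central limit theorems in \cite{M2}. Our lower bound for $W_2$ uses the dual description of Wasserstein barycenters \cite{AC}.

Section~2 describes the procedure and states the oracle inequalities. Section~3 gives the minimax results, and Section~4 proves the theorems. Section~5 evaluates the constants in examples. Three auxiliary lemmas are placed in the Appendix.

\section{Oracle inequality}

We write $\|\cdot\|$ for the norm of $L_2(\T)$ and $\langle\cdot,\cdot\rangle$ for the real part of its inner product. For $\xi\in2\pi\Z^d$ we put
$$
c_\xi(h)=\int_\T e^{-i\xi\cdot x}h(x)\,dx,\qquad
\|h\|_s^2=\sum_{\xi\ne0}|\xi|^{2s}|c_\xi(h)|^2 .
$$
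The norm $\|h\|_{C^\alpha}$ is the sum of the uniform norm and the H\"older seminorm. The letter $C$ denotes constants which do not depend on $n$.

We first define the cells. For $n\ge3$ set
$$
M=\lceil\ln n\rceil,\qquad \rho=1/M,\qquad j_0=\lceil2\sqrt M\,\rceil,\qquad K=2^{j_0}.
$$
Thus $M\le K=n^{o(1)}$, and $K$ grows faster than any power of $M$. Fix real functions $\chi,\psi\in C_c^\infty(\R^d)$ such that $\chi$ is supported in $\{1/2\le|\xi|\le2\}$ and
$$
\sum_{j\in\Z}\chi^2(2^{-j}\xi)=1\quad(\xi\ne0),\qquad \sum_{k\in\Z^d}\psi^2(\xi-k)=1 .
$$
The \emph{windows} are the nonzero functions among
$$
\phi_\nu(\xi)=\chi(2^{-j}\xi)\,\psi(2^{-j}M\xi-k),\qquad \nu=(j,k),\quad j\ge j_0,\quad k\in\Z^d .
$$
There are at most $CM^d$ windows at each level $j$. They overlap a bounded number of times and vanish for $|\xi|\le K/2$, and $\sum_\nu\phi_\nu^2=1$ for $|\xi|\ge K$. Let $k_\nu$ and $k_*$ be the trigonometric polynomials with Fourier coefficients $\phi_\nu(\xi)$ and $1-\sum_\nu\phi_\nu^2(\xi)$.

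Divide $\T$ into cubes $\Delta$ of side $1/M$. A \emph{cell} is a pair $B=(\Delta,\nu)$. We attach to it a point $x_B\in\Delta$, a point $\xi_B=\xi_\nu$ in the support of $\phi_\nu$, and the operator
$$
\Psi_Bh={\bf 1}_\Delta\,(k_\nu*h).
$$
By Parseval's identity,
\begin{equation}\label{frame}
\sum_B\|\Psi_Bh\|^2\le\|h\|^2,\qquad h=k_**h+\sum_B\Psi_B^*\Psi_Bh .
\end{equation}
A cell is called \emph{active} if $2^{jd}\le n$.

For an active cell put $Z_{B,i}={\bf 1}_\Delta\,k_\nu(\cdot-X_i)$ and
$$
y_B=\frac1n\sum_{i=1}^nZ_{B,i},\qquad \theta_B=\E y_B=\Psi_Bf,\qquad \varsigma_B=\E\|y_B-\theta_B\|^2 .
$$
The integrated variance $\varsigma_B$ is estimated by
$$
\wh\varsigma_B=\frac1{n(n-1)}\sum_{i=1}^n\|Z_{B,i}-y_B\|^2 .
$$
We estimate $\theta_B$ by $\lambda y_B$ with $0\le\lambda\le1$. In the error $\|\lambda y_B-\theta_B\|^2$ we replace the unobserved product $\langle y_B,\theta_B\rangle$ by $\|y_B\|^2-\wh\varsigma_B$ and, following \cite{GP}, add a penalty. This gives the cost function
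\begin{equation}\label{cost}
J_B(\lambda)=\lambda^2\|y_B\|^2-2\lambda\big(\|y_B\|^2-\wh\varsigma_B\big)+\rho\lambda^2\sigma_B,
\qquad \sigma_B=\frac{2^{jd}}{nM^{2d}} ,
\end{equation}
where $\sigma_B$ is the nominal size of the variance in the cell. The minimizer over $[0,1]$ is
\begin{equation}\label{weight}
\wh\lambda_B=\frac{(\|y_B\|^2-\wh\varsigma_B)_+}{\|y_B\|^2+\rho\sigma_B}.
\end{equation}
The function
$$
\wt f={\rm Re}\Big(\frac1n\sum_{i=1}^nk_*(\cdot-X_i)+\sum_{B\ {\rm active}}\wh\lambda_B\Psi_B^*y_B\Big)
$$
has integral one. Our estimator is $\wh f=\wt f$ if $\min\wt f>0$, and $\wh f=1$ otherwise. The map is estimated by $T_{\wh f}$.

For an active cell define the error and the oracle risk by
$$
e_B=\wh\lambda_By_B-\theta_B,\qquad
r_B(f)=\min_{0\le\lambda\le1}\big\{(1-\lambda)^2\|\theta_B\|^2+\lambda^2(\varsigma_B+2\rho\sigma_B)\big\}.
$$
For the other cells put $\theta_B=\Psi_Bf$, $e_B=-\theta_B$ and $r_B(f)=\|\theta_B\|^2$.

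\begin{theorem}\label{Th.1}
For any $n\ge3$, any bounded density $f$ and any active cell,
$$
\E\|e_B\|^2\le\frac{1+\rho}{1-\rho}\,r_B(f)+\frac{C\|f\|_\infty^2}{\rho n},
$$
where $C$ depends only on $d,\chi,\psi$.
\end{theorem}

We pass to the transport losses. For $0<\alpha<1<L$ let $\cH$ be the set of densities with $f\ge1/L$ and $\|f\|_{C^\alpha}\le L$. It is compact in the uniform norm.

We use Caffarelli's regularity theorem in its periodic form (\cite{Ca,Co}; see also \cite{M1}): \emph{the potentials $u_f$, $f\in\cH$, normalized by $\int u_f=0$, form a bounded set in $C^{2,\alpha'}(\T)$ for some $\alpha'>0$, and $u_f$ is $C^\infty$ if $f$ is.} Since $\det DT_f=g/(f\circ T_f)$, the matrices $DT_f$ are uniformly positive definite and $T_f$ is a $C^1$ diffeomorphism of $\T$. By compactness and uniqueness of the optimal map, $f\mapsto u_f$ is continuous from $\cH$, with the uniform norm, to $C^2(\T)$.

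Both losses are treated at once by setting
$$
A_f={\rm Id}\quad\mbox{for \eqref{W}},\qquad A_f=(DT_f)\circ T_f^{-1}\quad\mbox{for \eqref{T}},
$$
and
\begin{equation}\label{symbol}
q_f(x,\xi)=\frac{|A_f(x)\xi|^2}{f(x)\,(\xi\cdot A_f(x)\xi)^2}.
\end{equation}
We denote by $R_n(f)$ the expected loss of $\wh f$ or of $T_{\wh f}$, respectively.

\begin{theorem}\label{Th.2}
For either loss, as $n\to\infty$ and uniformly in $f\in\cH$,
$$
\sqrt{R_n(f)}\le(1+o(1))\Big(\sum_Bq_f(x_B,\xi_B)\,r_B(f)\Big)^{1/2}+C\sqrt{\frac{m_n}{n}},
$$
where $m_n=\sum_{0<|\xi|\le K}|\xi|^{-2}$, the sum being taken over $2\pi\Z^d$.
\end{theorem}

\begin{remark}\rm
The principal term allows the best weight in every cell and has coefficient $1+o(1)$. In the secondary term, $m_n=O(\sqrt{\ln n})$ for $d=2$ and $m_n=n^{o(1)}$ for $d\ge3$. Hence $m_n/n$ is negligible compared with the rates below.
\end{remark}

\section{Exact constants for Sobolev classes}

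Fix $s>0$, $r>0$ and $0<\alpha<\min(s,1)$. Put $\gamma=(d-2)/(2s+d)$ and
$$
I(f)=(2\pi)^{-d}\int_\T\int_{|\omega|=1}f(x)\,q_f(x,\omega)^{\frac{2s+d}{2s+2}}\,d\omega\,dx ,
$$
where $d\omega$ is the surface measure. The functional $I$ is continuous on $\cH$. The rate and the constant are
\begin{align*}
a_n&=\frac{\ln n}{n},&\Gamma(f,r)&=\frac{I(f)}{2s+2}&&\mbox{if } d=2,\\
a_n&=n^{-\frac{2s+2}{2s+d}},&\Gamma(f,r)&=\frac{\big((2s+d)r\big)^\gamma}{d-2}\left(\frac{(s+1)I(f)}{s+d-1}\right)^{1-\gamma}&&\mbox{if } d\ge3 .
\end{align*}
For a class $\cF$ let $\cM_n(\cF)$ be the minimax risk. The infimum is taken over all random probability measures for \eqref{W}, and over all random maps for \eqref{T}.

\begin{theorem}\label{Th.3}
Let $f_0$ be a positive $C^\infty$ density, and let $\cF_\kappa$ be the set of densities with $\|f-f_0\|_s^2\le r$ and $\|f-f_0\|_{C^\alpha}\le\kappa$. Then, for either loss,
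$$
\lim_{\kappa\to0}\liminf_{n\to\infty}\frac{\cM_n(\cF_\kappa)}{a_n}
=\lim_{\kappa\to0}\limsup_{n\to\infty}\sup_{f\in\cF_\kappa}\frac{R_n(f)}{a_n}=\Gamma(f_0,r).
$$
\end{theorem}

\begin{theorem}\label{Th.4}
Let $\cF=\{f\in\cH:\|f\|_s^2\le r\}$. Then, for either loss,
$$
\lim_{n\to\infty}\frac{\cM_n(\cF)}{a_n}=\lim_{n\to\infty}\sup_{f\in\cF}\frac{R_n(f)}{a_n}
=\sup_{f\in\cF}\Gamma\big(f,\,r-\|f\|_s^2\big).
$$
In particular, for $d=2$,
$$
\inf_{\wh\mu}\sup_{f\in\cF}\E W_2^2(\wh\mu,f)\sim\frac{\ln n}{4\pi(s+1)\,n}.
$$
\end{theorem}

\begin{theorem}\label{Th.5}
Let $d=2$. For any integer $k\ge1$ and any $\kappa>0$ there is $c>0$ such that, for large $n$,
$$
\inf_{\wh\mu}\ \sup_{\|f-1\|_{C^k}\le\kappa}\E W_1(\wh\mu,f)\ge c\,\sqrt{\frac{\ln n}{n}} .
$$
\end{theorem}

\begin{remark}\rm
For densities on the two-dimensional torus that are bounded above and below, the empirical measure attains the rate $\sqrt{\ln n/n}$ in every $W_p$, $1\le p<\infty$ \cite{D1}. By Theorem~\ref{Th.5}, this is the minimax rate over every H\"older or Besov class of such densities that has the uniform density in its interior. The lower bound also holds on the square $[0,1]^2$, which is the setting of \cite{NB}, because the projection onto the torus does not increase distances.
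\end{remark}

\begin{remark}\rm
The estimator $\wh f$ does not use $s,r,\alpha,L,f_0$ or $g$. If $s>d/2+\alpha$ and $L$ is large, the H\"older constraint in Theorem~\ref{Th.4} follows from the Sobolev one. We do not determine the constants for domains with boundary, for vanishing densities, or for an unknown $g$.
\end{remark}

\section{Proofs}

Put $\ell_j=M2^{-j}\le1$. As a function of $\ell_j\xi-k$, the window $\phi_\nu$ has uniformly bounded support and derivatives. By Poisson's formula, $k_\nu$ is the periodization of a function bounded by $C\ell_j^{-d}(1+|x|/\ell_j)^{-d-2}$. Writing $|x|$ for the distance to the origin in $\T$, we get
\begin{equation}\label{ker}
\|k_\nu\|_\infty\le C\ell_j^{-d},\qquad\int|k_\nu|\le C,\qquad\int|k_\nu(x)|\,|x|^\alpha dx\le C\ell_j^\alpha,\qquad\int k_\nu=0 .
\end{equation}
Since $n\varsigma_B\le\int_\Delta|k_\nu|^2*f$, it follows that $\varsigma_B\le C\|f\|_\infty\sigma_B$. For $f\in\cH$ it also follows that
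\begin{equation}\label{var}
\varsigma_B\le\frac{\|k_\nu\|^2}{n}\int_\Delta f+C\ell_j^\alpha\sigma_B,\qquad\|\theta_B\|_\infty\le C\ell_j^\alpha .
\end{equation}

When a density $f_0$ is fixed, we write $A,q,I$ for $A_{f_0},q_{f_0},I(f_0)$. For $\delta\in L_2(\T)$ with zero mean we set
\begin{equation}\label{form}
Q(\delta)=\int f_0|A\nabla v_\delta|^2,\qquad\mbox{where}\quad-\dv(f_0A\nabla v_\delta)=\delta,\quad\int v_\delta=0 .
\end{equation}
The quantities $Q(\delta)$, $\|\nabla v_\delta\|^2$ and $\|\delta\|_{-1}^2$ are comparable.

\subsection{Proof of Theorem~\ref{Th.1}}

The argument follows the scheme of \cite{GP}. We omit the index $B$ and put $Y_i=Z_i-\theta$, $\eta=y-\theta$ and $\Er(\lambda)=\|\lambda y-\theta\|^2$. Let
\begin{equation}\label{noise}
z=\frac{\langle\theta,\eta\rangle}{\|\theta\|},\qquad
\zeta=\|\eta\|^2-\wh\varsigma=\frac2{n(n-1)}\sum_{l=2}^n\sum_{i<l}\langle Y_i,Y_l\rangle ,
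\end{equation}
with $z=0$ if $\theta=0$. For nonrandom $h$,
\begin{equation}\label{cov}
\E\langle Y_1,h\rangle^2\le\int|\Psi^*h|^2f\le\|f\|_\infty\|h\|^2 .
\end{equation}
The terms of $\zeta$ are orthogonal. Therefore
\begin{equation}\label{mom}
\E z^2\le\frac{\|f\|_\infty}{n},\qquad\E\zeta^2\le\frac{2\|f\|_\infty\varsigma}{n-1}\le\frac{C\|f\|_\infty^2\sigma}{n}.
\end{equation}
From \eqref{cost},
$$
\Er(\lambda)=J(\lambda)-\rho\lambda^2\sigma+\|\theta\|^2+2\lambda(\zeta+\|\theta\|z).
$$
Since $J(\wh\lambda)\le J(\lambda)$ for every $\lambda\in[0,1]$,
$$
\Er(\wh\lambda)-\Er(\lambda)\le\rho\sigma(\lambda^2-\wh\lambda^2)+2(\wh\lambda-\lambda)\zeta+2(\wh\lambda-\lambda)\|\theta\|z .
$$
Apply $2t|\zeta|\le\rho\sigma t^2+\zeta^2/(\rho\sigma)$ with $t=\wh\lambda$ and $t=\lambda$. The first two terms on the right then sum to at most $2\rho\sigma\lambda^2+2\zeta^2/(\rho\sigma)$.

Next, $\|\theta\|\le\|y\|+|z|$ and $|\wh\lambda-\lambda|\,\|y\|\le\Er(\wh\lambda)^{1/2}+\Er(\lambda)^{1/2}$. So the third term is at most $\rho\Er(\wh\lambda)+\rho\Er(\lambda)+4z^2/\rho$. We obtain
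$$
(1-\rho)\Er(\wh\lambda)\le(1+\rho)\Er(\lambda)+2\rho\sigma\lambda^2+\frac{2\zeta^2}{\rho\sigma}+\frac{4z^2}{\rho}.
$$
It remains to take expectations and to use \eqref{mom}, the bound $\rho\le1/2$ and the identity $\E\Er(\lambda)=(1-\lambda)^2\|\theta\|^2+\lambda^2\varsigma$. \qed

\subsection{Proof of Theorem~\ref{Th.2}}

By compactness it is enough to consider a sequence $f=f_n\in\cH$ converging uniformly to some $f_0$. Then $q_f/q\to1$ uniformly. Both losses of our estimator are bounded by $d$. Lemma~\ref{Le.A.3} and Lemma~\ref{Le.A.1}, the latter with the exponent $\alpha/5$, give
$$
R_n(f)\le(1+o(1))\,\E Q(\wt f-f)+O(n^{-2}).
$$
By \eqref{frame}, $\wt f-f$ is the real part of $\delta_*+\sum_B\Psi_B^*e_B$, where
$$
\delta_*=\frac1n\sum_{i=1}^nk_*(\cdot-X_i)-k_**f .
$$
Taking the real part does not increase $Q$. We have $\E Q(\delta_*)\le C\E\|\delta_*\|_{-1}^2\le Cm_n/n$. By Lemma~\ref{Le.A.2},
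$$
Q\Big(\sum_B\Psi_B^*e_B\Big)\le(1+o(1))\sum_Bq(x_B,\xi_B)\|e_B\|^2 .
$$
We apply Theorem~\ref{Th.1} to each active cell. There are at most $CM^{2d}$ cells at level $j$, and for them $q(x_B,\xi_B)\le C2^{-2j}$. Thus the secondary terms add up to at most $CM^{2d+1}K^{-2}/n=o(1/n)$. Minkowski's inequality completes the proof. \qed

\subsection{Upper bounds in Theorems~\ref{Th.3} and \ref{Th.4}}

For given $f_0$ and $r>0$ define $\Omega_n\asymp n^{1/(2s+d)}$ by
\begin{equation}\label{cut}
\frac{I\,\Omega_n^{2s+d}}{n}\Big(\frac1{s+d-1}-\frac1{2s+d}\Big)=r ,
\end{equation}
and introduce the weights of Pinsker type
\begin{equation}\label{pinsker}
\lambda^*(x,\xi)=\Big(1-\Big(\frac{|\xi|}{\Omega(x,\xi)}\Big)^{s+1}\Big)_+,\qquad
\Omega(x,\xi)=\Omega_n\,q\Big(x,\frac{\xi}{|\xi|}\Big)^{\frac1{2s+2}} .
\end{equation}
For $d\ge3$ the definition of $\Gamma$ amounts to
\begin{equation}\label{value}
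\Gamma(f_0,r)\,a_n=\frac{I\,\Omega_n^{d-2}}{n}\Big(\frac1{d-2}-\frac1{s+d-1}\Big).
\end{equation}

\begin{lemma}\label{Le.up}
Let $f_n\in\cH$ converge uniformly to $f_0$, and assume that
\begin{equation}\label{tail}
\limsup_{n\to\infty}\sum_{|\xi|\ge K/2}|\xi|^{2s}|c_\xi(f_n)|^2\le r .
\end{equation}
Then $\limsup_nR_n(f_n)/a_n\le\Gamma(f_0,r)$.
\end{lemma}

\begin{proof}
Write $q_B=q(x_B,\xi_B)$. In Theorem~\ref{Th.2} we bound $r_B$ by choosing $\lambda_B=\lambda^*(x_B,\xi_B)$. For large $n$ these weights vanish on inactive cells, since $\Omega_n=o(n^{1/d})$.

By \eqref{pinsker}, $q(1-\lambda^*)^2\le|\xi|^{2s}\Omega_n^{-2s-2}$. On the support of $\phi_\nu$ we have $|\xi-\xi_\nu|\le C|\xi|/M$. Hence \eqref{tail} yields
\begin{equation}\label{bias}
\sum_Bq_B(1-\lambda_B)^2\|\theta_B\|^2\le\Omega_n^{-2s-2}\sum_\nu|\xi_\nu|^{2s}\|k_\nu*f_n\|^2\le(r+o(1))\,\Omega_n^{-2s-2}.
\end{equation}

For the variance, note that
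$$
\sum_{B:\,\lambda_B>0}q_B\sigma_B\le\frac Cn\sum_{j\ge0:\,2^j\le C\Omega_n}2^{j(d-2)}=O(a_n).
$$
So the terms $2\rho\sigma_B$ in $r_B$ and $C\ell_j^\alpha\sigma_B$ in \eqref{var} contribute $o(a_n)$. The function $q\,(\lambda^*)^2$ vanishes for $|\xi|>C\Omega_n$. It changes by $o(1)|\xi|^{-2}$ when $x$ moves within a cube and $\xi$ moves by $O(|\xi|/M)$. Since $\|k_\nu\|^2=\sum_\xi\phi_\nu^2(\xi)$, we get from \eqref{var}
\begin{equation}\label{variance}
\sum_Bq_B\lambda_B^2(\varsigma_B+2\rho\sigma_B)\le\frac1{(2\pi)^dn}\int_\T\int_{|\xi|\ge1}f_0\,q\,(\lambda^*)^2\,d\xi\,dx+o(a_n).
\end{equation}

If $d\ge3$, polar coordinates bound the first term on the right by
$$
\frac{I\,\Omega_n^{d-2}}{n}\int_0^1t^{d-3}(1-t^{s+1})^2dt
=\frac{I\,\Omega_n^{d-2}}{n}\Big(\frac1{d-2}-\frac2{s+d-1}+\frac1{2s+d}\Big).
$$
Adding \eqref{bias} and using \eqref{cut}, we obtain \eqref{value} up to $o(a_n)$. If $d=2$, that term equals $(I\ln\Omega_n+O(1))/n\sim\Gamma(f_0,r)a_n$, while \eqref{bias} is $O(1/n)$.
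\end{proof}

Take now any sequence $f_n\in\cF$ and pass to a subsequence converging uniformly to some $f_0\in\cF$. Each Fourier coefficient converges and $K\to\infty$. So the left side of \eqref{tail} is at most $r-\|f_0\|_s^2$. Lemma~\ref{Le.up}, applied with any larger radius, gives the upper bound in Theorem~\ref{Th.4}.

For $f_n\in\cF_\kappa$ condition \eqref{tail} holds, because $\|f_0\|_s<\infty$. For small $\kappa$ the upper limit is thus at most the supremum of $\Gamma(f,r)$ over $\|f-f_0\|_{C^\alpha}\le\kappa$. This tends to $\Gamma(f_0,r)$ as $\kappa\to0$. \qed

\subsection{Lower bounds in Theorems~\ref{Th.3} and \ref{Th.4}}

\begin{lemma}\label{Le.low}
Let $f_0$ be a positive $C^\infty$ density and let $\kappa_n=n^{-(s-\alpha)/(4s+2d)}$. Then $\liminf_n\cM_n(\cF_{\kappa_n})/a_n\ge\Gamma(f_0,r)$.
\end{lemma}

\begin{proof}
Fix a small $\ve>0$. The constants $C$ may depend on it, but those in $O(\ve)$ do not. We write $O(n^{-\infty})$ for a quantity which decays faster than any power of $n$.

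\emph{Step 1: the prior.} Choose $\beta\in C_c^\infty((0,1)^d)$ with $0\le\beta\le1$ and $\int\beta^2\ge1-\ve$. Let $\beta_\Delta$ be its copy on the cube $\Delta$. We use the indices $\iota=(\Delta,\xi)$, with $\xi\in2\pi M\Z^d$ and a point $x_\iota=x_\Delta\in\Delta$, in the following ranges and with the following variances:
\begin{align*}
\ve&\le\frac{|\xi|}{\Omega(x_\iota,\xi)}\le1-\ve,&\tau_\iota^2&=(1-\ve)\frac{f_0(x_\iota)}{n}\,\frac{\lambda^*(x_\iota,\xi)}{1-\lambda^*(x_\iota,\xi)}&&\mbox{if }d\ge3,\\
n^\ve&\le|\xi|\le n^{-\ve}\Omega_n,&\tau_\iota^2&=\frac{f_0(x_\iota)}{\ve n}&&\mbox{if }d=2 .
\end{align*}
In both cases $n\tau_\iota^2\asymp1$, and $|\xi|$ lies between a positive power of $n$ and $C\Omega_n$. Put
$$
b_\iota(x)=M^{d/2}\beta_\Delta(x)\big(\cos(\xi\cdot x)+\sin(\xi\cdot x)\big).
$$
Without the factors $\beta_\Delta$ these functions are orthonormal on their cubes. Hence $\|\sum a_\iota b_\iota\|^2\le\sum a_\iota^2$. Moreover, $\|b_\iota\|^2=\int\beta^2+o(1)$. Up to $O(n^{-\infty})$ in every $C^k$ norm, the spectrum of $b_\iota$ lies within distance $|\xi|^{1/2}$ of $\pm\xi$. In particular, $\int b_\iota=O(n^{-\infty})$.

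Let $t_\iota$ be independent variables with a common smooth, even, compactly supported density, with variance at most $1$ and Fisher information at most $1+\ve$. A smooth truncation of the normal law has these properties. Set
$$
\vartheta_\iota=\tau_\iota t_\iota,\qquad\delta=\sum_\iota\vartheta_\iota\Big(b_\iota-\int b_\iota\Big),\qquad
N=\max\Big(\frac{\|\delta\|_s}{\sqrt r},\frac{\|\delta\|_{C^\alpha}}{\kappa_n}\Big).
$$
The prior is the law of $f=f_0+\delta/\max(1,N)$. For large $n$ it is supported by $\cF_{\kappa_n}$.

A sum over $\iota$ is a Riemann sum for $(2\pi)^{-d}\iint dx\,d\xi$. Thus
\begin{equation}\label{size}
\E\|\delta\|_{-1}^2=O(a_n),\qquad\E\|\delta\|_s^2\le(1-\ve+o(1))\,r .
\end{equation}
For $d=2$ the second expectation tends to zero. For $d\ge3$ its bound follows from \eqref{cut}, since the corresponding integral is at most
$$
(1-\ve)\,\frac{I\,\Omega_n^{2s+d}}{n}\int_0^1t^{2s+d-1}(t^{-s-1}-1)\,dt=(1-\ve)r .
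$$

We claim that ${\bf P}(N\ge1)=O(n^{-\infty})$. The norm $\|\delta\|_s$ is a convex function of the bounded independent variables $t_\iota$, with Lipschitz constant at most $C\Omega_n^s/\sqrt n\le C\Omega_n^{-d/2}$. The concentration inequality for convex Lipschitz functions \cite[Theorem 6.10]{BLM} and \eqref{size} give ${\bf P}(\|\delta\|_s^2\ge r)\le\exp(-\Omega_n^d/C)$. Further, at every point $x$,
$$
\sum_\iota\tau_\iota^2\big(b_\iota^2(x)+\Omega_n^{-2}|\nabla b_\iota(x)|^2\big)\le C\Omega_n^d/n\le C\Omega_n^{-2s}.
$$
By Hoeffding's inequality on a grid of polynomial size, with probability $1-O(n^{-\infty})$ we have $\|\delta\|_\infty+\Omega_n^{-1}\|\nabla\delta\|_\infty\le\Omega_n^{-s}\ln n$. In that case $\|\delta\|_{C^\alpha}\le C\Omega_n^{\alpha-s}\ln n<\kappa_n$. This proves the claim.

\emph{Step 2: the quadratic loss.} Let $\ov f$ be the posterior mean of $f$, and let $\partial_\iota$ denote the derivative in $\vartheta_\iota$. The van Trees inequality \cite{GL} for the functional $\langle f,b_\iota\rangle$ reads
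$$
\E\langle f-\ov f,b_\iota\rangle^2\ge
\frac{\big(\E\langle\partial_\iota f,b_\iota\rangle\big)^2}{n\,\E\int(\partial_\iota f)^2/f+(1+\ve)\tau_\iota^{-2}} .
$$
The density $f$ is bounded away from zero, and it is Lipschitz in $(\vartheta_\iota)$ with a constant polynomial in $n$. On $\{N<1\}$ we have $\partial_\iota f=b_\iota-\int b_\iota$. Therefore, for large $n$,
$$
\E\langle f-\ov f,b_\iota\rangle^2\ge(1-O(\ve))\Big(\frac n{f_0(x_\iota)}+\frac1{\tau_\iota^2}\Big)^{-1}.
$$
We use the first inequality of Lemma~\ref{Le.A.2} for the system (ii) and group the terms $\pm\xi$. This gives
$$
\E Q(f-\ov f)\ge(1-O(\ve))\sum_\iota q(x_\iota,\xi)\Big(\frac n{f_0(x_\iota)}+\frac1{\tau_\iota^2}\Big)^{-1}.
$$
Up to a factor $1-O(\ve)$, the last sum is at least
$$
\frac{I\,\Omega_n^{d-2}}{n}\int_\ve^{1-\ve}t^{d-3}(1-t^{s+1})\,dt\quad(d\ge3),\qquad
\frac In\,(\ln\Omega_n-2\ve\ln n)\quad(d=2).
$$
In view of \eqref{value} and the definition of $\Gamma$, in both cases
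\begin{equation}\label{bayes}
\E Q(f-\ov f)\ge(1-O(\ve))\,\Gamma(f_0,r)\,a_n .
\end{equation}

\emph{Step 3: the loss \eqref{W}.} An arbitrary estimator $\wh\mu$ need not have a density close to $f_0$, so we argue by duality. Let $v=v_{f-\ov f}$ be given by \eqref{form}. By linearity, $\E(v(x)\,|\,X_1,\dots,X_n)=0$ for every $x$. By Schauder's estimate, the Hessian of $v$ is bounded in operator norm by $C\|f-\ov f\|_{C^\alpha}\le C\kappa_n$. Hence, for all $x,y\in\R^d$,
$$
2\big(v(x)-v(y)\big)\le|\nabla v(x)|^2+(1+C\kappa_n)|x-y|^2 .
$$
Integrating with respect to an optimal coupling of $f$ and $\wh\mu$, we get
$$
(1+C\kappa_n)\,W_2^2(\wh\mu,f)\ge2\int vf-2\int v\,d\wh\mu-\int|\nabla v|^2f .
$$
Both $\wh\mu$ and $\ov f$ are functions of the observations, so $\E\int v\,d\wh\mu=\E\int v\ov f=0$. Also $\int v(f-\ov f)=\int f_0|\nabla v|^2=Q(f-\ov f)$. Consequently
$$
\E W_2^2(\wh\mu,f)\ge(1-o(1))\,\E Q(f-\ov f).
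$$

\emph{Step 4: the loss \eqref{T}.} The linear operator $Sh=(A\nabla v_h)\circ T_{f_0}$ satisfies $\|Sh\|^2_{L_2(g)}=Q(h)$. By Lemma~\ref{Le.A.1}, uniformly on the support of the prior,
$$
\|T_f-T_{f_0}-S(f-f_0)\|_{L_2(g)}=o(1)\,\|f-f_0\|_{-1}.
$$
By \eqref{size} the mean square of this remainder is $o(a_n)$. The Bayes estimator of $S(f-f_0)$ in $L_2(g)$ is $S(\ov f-f_0)$. So, for any $\wh T$,
$$
\big(\E\|\wh T-T_f\|^2_{L_2(g)}\big)^{1/2}\ge\big(\E Q(f-\ov f)\big)^{1/2}-o(\sqrt{a_n}).
$$
For both losses we conclude from \eqref{bayes} by letting $n\to\infty$ and then $\ve\to0$.
\end{proof}

The lower bound in Theorem~\ref{Th.3} follows at once. For Theorem~\ref{Th.4} take $f\in\cF$ and $0<t<1$. Put $f_0=(1-t)f^{(t)}+t$, where $f^{(t)}$ is the convolution of $f$ with a smooth probability kernel of width $t$. Then $f_0$ is smooth and satisfies all the constraints of $\cF$ strictly.

Let $0<r'<r-\|f_0\|_s^2$. If $\|\delta\|_s^2\le r'$ and $\|\delta\|_{C^\alpha}\le\kappa_n$, then
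$$
\|f_0+\delta\|_s^2\le\|f_0\|_s^2+r'+2\|f_0\|_{2s}\,\kappa_n .
$$
So for large $n$ the class of Lemma~\ref{Le.low}, with radius $r'$, is contained in $\cF$. Since $\|f_0\|_s\le\|f\|_s$, the lower limit is at least $\Gamma(f_0,r-\|f\|_s^2)$. It remains to let $t\to0$.

Finally, for $d=2$ and the loss \eqref{W} we have $I(f)=1/(2\pi)$ for all $f$. This gives the last assertion of Theorem~\ref{Th.4}. \qed

\subsection{Proof of Theorem~\ref{Th.5}}

Take $s>k+1$ and $r$ so small that $\|f-1\|_s^2\le r$ implies $\|f-1\|_{C^k}\le\kappa$. We use the prior of Lemma~\ref{Le.low} with $f_0=1$, $A={\rm Id}$ and a fixed small $\ve$. Let $f'$ be a draw from the posterior, conditionally independent of $f$. By the triangle inequality,
$$
2\,\E W_1(\wh\mu,f)\ge\E W_1(f,f').
$$
Put $v=v_{f-f'}$. By \eqref{bayes}, $\E\|\nabla v\|^2=2\E Q(f-\ov f)\ge a_n/C$.

We also need a fourth moment. At a fixed point, $\nabla v_\delta(x)$ is a linear form in the variables $t_\iota$. Up to $O(n^{-\infty})$, its coefficients are $\tau_\iota\langle b_\iota,G_x\rangle$, where $G_x$ is the kernel of the functional $h\mapsto\nabla v_h(x)$ restricted to the frequencies $0<|\xi|\le n$. By Bessel's inequality the sum of their squares is at most $C\|G_x\|^2/n\le Ca_n$. Hence $\E|\nabla v_\delta(x)|^4\le Ca_n^2$. Both $f$ and $f'$ follow the prior, so $\E\int|\nabla v|^4\le Ca_n^2$.

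We finish by Lipschitz truncation, as in the lower bound for random matchings in \cite{AST}. Let $H$ be the Hardy--Littlewood maximal function of $|\nabla v|$. Then $|v(x)-v(y)|\le C|x-y|(H(x)+H(y))$. So for $t>0$ there is a $Ct$-Lipschitz function $w$ which coincides with $v$ on $\{H\le t\}$, and
\begin{align*}
Ct\,W_1(f,f')\ge\int\nabla w\cdot\nabla v&\ge\|\nabla v\|^2-\int_{\{H>t\}}\big(|\nabla v|^2+Ct|\nabla v|\big)\\
&\ge\|\nabla v\|^2-\frac C{t^2}\int|\nabla v|^4 .
\end{align*}
The last step uses $|\nabla v|\le H$ and the maximal inequality in $L_4$. Take expectations and let $t$ be a large constant multiple of $\sqrt{a_n}$. We obtain $\E W_1(f,f')\ge\sqrt{a_n}/C$. \qed

\section{Examples}

Let $d=2$. For a positive definite matrix $A$,
$$
\int_{|\omega|=1}\frac{|A\omega|^2}{(\omega\cdot A\omega)^2}\,d\omega=\frac{\pi\,{\rm tr}A}{\sqrt{\det A}} .
$$
This follows by differentiating $\int(\omega\cdot A\omega)^{-1}d\omega=2\pi/\sqrt{\det A}$ in the eigenvalues of $A$. Table~1 lists the resulting coefficients of $\ln n/n$.

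\begin{center}
{\it Table 1}\\[2mm]
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|l|c|}
\hline
$W_2^2$, empirical measure, $f=1$ (from \cite{AST})&$\dfrac1{4\pi}$\\\hline
$W_2^2$, minimax near any $f_0$&$\dfrac1{4\pi(s+1)}$\\\hline
Transport map, minimax near $f_0$&$\dfrac1{8\pi(s+1)}\displaystyle\int_\T\frac{{\rm tr}A_{f_0}}{\sqrt{\det A_{f_0}}}$\\\hline
\end{tabular}
\end{center}

Thus in the plane smoothness leaves the rate unchanged and divides the constant by $s+1$. The map is strictly harder to estimate than the measure unless $A_{f_0}$ is a scalar matrix everywhere.

For $d\ge3$ and the loss \eqref{W}, the functional $I(f_0)$ is proportional to $\int f_0^{-(d-2)/(2s+2)}$. By Jensen's inequality the local constant is smallest at the uniform density. The cutoff in \eqref{pinsker} is proportional to $f_0(x)^{-1/(2s+2)}$, so these weights smooth more where the density is larger.

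\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Linearization of the losses}

\begin{lemma}\label{Le.A.1}
Let the densities $f=f_n$ and $f'=f'_n$ be bounded in $C^\alpha$ and converge uniformly to a positive density $f_0$. Put $v=v_{f'-f}$. For the loss \eqref{W},
$$
W_2^2(f',f)\le(1+o(1))\,Q(f'-f).
$$
For the loss \eqref{T},
$$
\|(T_{f'}-T_f)\circ T_f^{-1}-A\nabla v\|=o(1)\|\nabla v\| ,
$$
and hence $\|T_{f'}-T_f\|^2_{L_2(g)}=(1+o(1))\,Q(f'-f)$.
\end{lemma}

\begin{proof}
For \eqref{W}, the curve $(1-t)f+tf'$ solves the continuity equation with flux $f_0\nabla v$. The Benamou--Brenier formula \cite{BB} gives
$$
W_2^2(f',f)\le\int\frac{f_0^2|\nabla v|^2}{\min(f,f')},
$$
which proves the first assertion.

For \eqref{T}, put $u=u_{f'}-u_f$, $V=\nabla u$ and $T_t=T_f+tV$ for $0\le t\le1$. By the regularity theorem, $\|DV\|_\infty\to0$, and the diffeomorphisms $T_t$ converge to $T_{f_0}$ in $C^1$, uniformly in $t$. So the density $f_t$ of the image of $g$ under $T_t$ converges uniformly to $f_0$. Differentiating $\int h(T_t)g$ in $t$, we get for smooth $h$
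\begin{equation}\label{weak}
\int h\,(f'-f)=\int\nabla h\cdot U,\qquad U=\int_0^1f_t\;V\circ T_t^{-1}\,dt .
\end{equation}
If $T_t(x)=T_f(x')$, then $|x-x'|\le C|V(x)|$, and so $|V(x)-V(x')|\le C\|DV\|_\infty|V(x)|$. Therefore
$$
\|V\circ T_t^{-1}-V\circ T_f^{-1}\|=o(1)\|V\|.
$$
Moreover, $V\circ T_f^{-1}=A_f\nabla w$ with $w=u\circ T_f^{-1}$, and $A_f\to A$ uniformly. Hence $\|U-f_0A\nabla w\|=o(1)\|\nabla w\|$.

By \eqref{form}, the left side of \eqref{weak} also equals $\int\nabla h\cdot f_0A\nabla v$. By density we may take $h=v-w$. This gives $\|\nabla v-\nabla w\|=o(1)\|\nabla w\|$, and the remaining assertions follow.
\end{proof}

\subsection{Diagonalization of the quadratic form}

The next lemma freezes the coefficients in \eqref{form}, in the spirit of the localization principle for H-measures \cite{Ta}. It concerns two systems of operators $\cA_B$, each with its points $(x_B,\xi_B)$:
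\begin{itemize}
\item[(i)] $\cA_B=\Psi_B$, where $B$ runs over all cells;
\item[(ii)] $\cA_Bh=M^{d/2}\int\beta_\Delta\,h\,e^{-i\xi\cdot x}dx$, where $B=(\Delta,\xi)$ runs over the indices in the proof of Lemma~\ref{Le.low}, with $x_B=x_\Delta$ and $\xi_B=\xi$.
\end{itemize}
Both satisfy $\sum_B\|\cA_Bh\|^2\le\|h\|^2$.

\begin{lemma}\label{Le.A.2}
Let $f_0>0$ and the symmetric positive definite matrix $A$ be continuous, and put $q_B=q(x_B,\xi_B)$. For both systems, uniformly in $\delta$,
$$
\sum_Bq_B\|\cA_B\delta\|^2\le(1+o(1))\,Q(\delta).
$$
For the system {\rm(i)}, uniformly in square summable families $(e_B)$,
$$
Q\Big(\sum_B\Psi_B^*e_B\Big)\le(1+o(1))\sum_Bq_B\|e_B\|^2 .
$$
\end{lemma}

\begin{proof}
Put $D_Bh=\cA_B\nabla h-i\xi_B\cA_Bh$, with derivatives in the sense of distributions. We first show that, for any fixed continuous function $c$ and uniformly in $h$,
\begin{gather}
\sum_B\|\cA_B(ch)-c(x_B)\cA_Bh\|^2=o(1)\|h\|^2,\label{ra}\\
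\sum_B|\xi_B|^{-2}\|D_Bh\|^2=o(1)\|h\|^2,\label{rb}\\
\sum_B\|D_Bh\|^2=o(1)\big(\|h\|^2+\|\nabla h\|^2\big).\label{rc}
\end{gather}

Consider the system (i). Relations \eqref{rb} and \eqref{rc} follow from Parseval's identity, since $|\xi-\xi_\nu|\le C2^j/M$ on the support of $\phi_\nu$. By uniform approximation it suffices to prove \eqref{ra} for $c(x)=e^{i\tau\cdot x}$. The Fourier coefficients of $k_\nu*(ch)-c\,(k_\nu*h)$ are $(\phi_\nu(\xi)-\phi_\nu(\xi-\tau))\,c_{\xi-\tau}(h)$, and
$$
\sum_\nu|\phi_\nu(\xi)-\phi_\nu(\xi-\tau)|^2\le C(M|\tau|/K)^2\to0 .
$$
It remains to replace $c$ by $c(x_B)$ on each cube.

Consider the system (ii). Here \eqref{ra} follows from Bessel's inequality on each cube. The vectors $-D_Bh$ are Fourier coefficients of $h\nabla\beta_\Delta$ on $\Delta$, and $|\xi_B|\ge K$ for large $n$. Hence the sums in \eqref{rb} and \eqref{rc} are at most $CM^2K^{-2}\|h\|^2$ and $CM^4K^{-2}(\|h\|^2+\|\nabla h\|^2)$, as required.

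Now let $v=v_\delta$ and $Y=\sqrt{f_0}\,A\nabla v$, so that $\|Y\|^2=Q(\delta)$. We write $\approx$ between two families indexed by $B$ if the $\ell_2$ norm of their difference is $o(1)\|Y\|$. In such relations $f_0$ and $A$ are evaluated at $x_B$, and $\omega_B=\xi_B/|\xi_B|$. From \eqref{ra}--\eqref{rc} and the equation in \eqref{form},
$$
\cA_BY\approx i\sqrt{f_0}\,A\xi_B\,\cA_Bv,\qquad
|\xi_B|^{-1}\cA_B\delta\approx f_0\,(\omega_B\cdot A\xi_B)\,\cA_Bv .
$$
By \eqref{symbol} this gives $\sqrt{q_B}\,\|\cA_B\delta\|\approx\|\cA_BY\|$, and the first inequality follows.

For the second one let $\delta=\sum_B\Psi_B^*e_B$. Let $p$ be the solution with zero mean of
$$
\dv\big(f_0A\nabla p-\sqrt{f_0}\,AY\big)=0 .
$$
Then $\|\nabla p\|\le C\|Y\|$ and
$$
Q(\delta)=\langle\nabla v,\sqrt{f_0}AY\rangle=\langle\nabla v,f_0A\nabla p\rangle=\langle\delta,p\rangle=\sum_B\langle e_B,\Psi_Bp\rangle .
$$
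Applying \eqref{ra}--\eqref{rc} to the equation for $p$, we find
$$
if_0\,(\omega_B\cdot A\xi_B)\,\Psi_Bp\approx\sqrt{f_0}\,(A\omega_B)\cdot\Psi_BY .
$$
Hence $\sum_Bq_B^{-1}\|\Psi_Bp\|^2\le(1+o(1))\|Y\|^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Uniform bound for the estimator}

\begin{lemma}\label{Le.A.3}
There is a nonrandom sequence $\epsilon_n\to0$ such that
$$
\sup_{f\in\cH}{\bf P}\big(\|\wt f-f\|_{C^{\alpha/5}}>\epsilon_n\big)=O(n^{-2}).
$$
\end{lemma}

\begin{proof}
Consider an active cell at level $j$, with the notation \eqref{noise}. By \eqref{ker}, $\|Y_i\|^2\le C2^{jd}\le Cn$. Together with \eqref{cov}, Rosenthal's inequality gives
$$
\Big(\E\Big|\sum_{i\le l}\langle Y_i,h\rangle\Big|^p\Big)^{1/p}\le C_p\sqrt n\,\|h\|
$$
for $p\ge2$, $l\le n$ and nonrandom $h$. So the $L_p$ norm of $z$ is at most $C_p/\sqrt n$. Conditioning on $Y_l$, we see that the martingale differences $\sum_{i<l}\langle Y_i,Y_l\rangle$ have $L_p$ norms at most $C_pn$. By Burkholder's inequality the $L_p$ norm of $\zeta$ is at most $C_p/\sqrt n$.

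The variables $k_\nu(x-X_i)$ are bounded by $C2^{jd}$ and have variances at most $C2^{jd}$. We apply Bernstein's inequality to them on a grid of polynomial size, and Markov's inequality with a large $p$ to $z$ and $\zeta$. There are at most $CM^{2d+1}$ active cells. So with probability $1-O(n^{-2})$ we have, for all of them,
$$
z^2+|\zeta|\le n^{-2/5},\qquad\|\eta\|_\infty\le CM\sqrt{2^{jd}/n}=CM^{d+1}\sqrt\sigma .
$$
The penalty in \eqref{weight} gives
$$
\wh\lambda^2\sigma\le\rho^{-1}\big(\|y\|^2-\wh\varsigma\big)_+\le M\big(2\|\theta\|^2+z^2+|\zeta|\big).
$$
Using \eqref{var} and $n^{-1/5}\le2^{-2j/5}$, we obtain on this event
$$
\|e_B\|_\infty\le\|\theta\|_\infty+\wh\lambda\|\eta\|_\infty\le CM^{d+3}\,2^{-2j\alpha/5}.
$$
By \eqref{var}, the last bound also holds for inactive cells.

The function $\Psi_B^*e_B$ has spectrum in $\{|\xi|\le2^{j+1}\}$, and by \eqref{ker} its uniform norm is at most $C\|e_B\|_\infty$. By Bernstein's inequality for trigonometric polynomials, its $C^{\alpha/5}$ norm is at most $CM^{d+3}2^{-j\alpha/5}$. The sum over all cells is at most $CM^{3d+3}K^{-\alpha/5}$, which tends to zero.

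Finally, by Hoeffding's inequality, with probability $1-O(n^{-2})$ all the Fourier coefficients of $\delta_*$ are at most $n^{-1/3}$. Then $\|\delta_*\|_{C^1}\le CK^{d+1}n^{-1/3}\to0$.
\end{proof}

\end{document}
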